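\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BPD}{BPD}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\ho}{{\circ}}
\newcommand{\ins}[1]{x_{#1}{\rightsquigarrow}}

\title[The canonical bijection and Monk's rule]{A short proof that the canonical bijection preserves Monk's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Huang proved that their bijection from reduced bumpless pipe dreams to reduced pipe dreams intertwines the bijective Monk rules of the two models. We give a short proof, based on one lemma about moving a simple transposition past a single row of tiles.
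\end{abstract}
\maketitle

\section{Introduction}

The Schubert polynomials $\Sch_\pi$ of Lascoux and Sch\"utzenberger \cite{LS} represent the Schubert classes of the flag variety. Their monomials are counted by \emph{pipe dreams} \cite{BB}, or equivalently by \emph{compatible sequences} \cite{BJS}, and also by the \emph{bumpless pipe dreams} of Lam, Lee and Shimozono \cite{LLS}.

\begin{theorem}[\cite{BB,BJS,LLS}]\label{thm:formulas}
For every permutation $\pi$,
\[\sum_{P\in\PD(\pi)}\wt(P)=\Sch_\pi=\sum_{D\in\BPD(\pi)}\wt(D).\]
\end{theorem}

Each model has a bijective proof of Monk's rule \cite{BB,BHY,H1}. Gao and Huang \cite{GH} constructed a bijection $\varphi:\BPD(\pi)\to\PD(\pi)$ and showed that it carries one proof to the other. It follows that the bijections built recursively from transition or cotransition all equal $\varphi$. Their argument tracks two algorithms across the whole grid at once. It needs an extension of their column moves to diagrams with a bump, a commutation lemma with nine cases and further subcases, a second lemma for the situations where commutation fails, and a separate analysis of pipe dreams.

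\begin{quest}
Does the compatibility of $\varphi$ with Monk's rule follow from one local statement?
\end{quest}

We show that it does. Both models are special \emph{stacks} of rows and simple transpositions. The map $\varphi$ splits transpositions off the rows and passes them down one row at a time (Lemma~\ref{lem:nabla}). The two Monk algorithms are instances of one three-line rule on stacks (Definition~\ref{def:step}). The theorem of Gao and Huang (Theorem~\ref{thm:main}) then reduces to a check on one transposition and one row (Lemma~\ref{lem:exchange}). We use no lemma of \cite{GH}. We take from the literature that the algorithms in Definitions~\ref{def:nabla}, \ref{def:pd} and~\ref{def:bpd} are well defined, and we use Theorem~\ref{thm:formulas} only to see that $\varphi$ is onto.

Several ideas come from earlier work. Yu \cite{Yu} records a bumpless pipe dream by the positions of the pipes between its rows. Knutson and Udell \cite{KU} mix the two models and pass between them by swapping adjacent rows. On transpositions our rule is Little's bump \cite{Little}, as applied to pipe dreams in \cite{BHY,GH}. The plan of following a bump through a small window is that of Hamaker and Young \cite{HY}, who treat Coxeter--Knuth moves. Passing a transposition through a row resembles the local rules of affine insertion \cite{LLMS}, and Huang and Nguyen \cite{HN} recover $\varphi$ from a different growth diagram. We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{GH}.

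Section~\ref{sec:prelim} introduces stacks, Section~\ref{sec:bij} describes $\varphi$ in terms of them, and Section~\ref{sec:monk} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We write $s_a$ and $t_{a,b}$ for the transpositions $(a\ a{+}1)$ and $(a\ b)$ in $S_\infty$, $\ell$ for length, and $\lessdot$ for a Bruhat cover. Tiles have matrix coordinates. Besides \emph{blank}, \emph{horizontal}, \emph{vertical} and \emph{cross} tiles, there are the \emph{r-tile} (joining east to south), the \emph{j-tile} (joining north to west), and the \emph{bump}, which has both an r-turn and a j-turn. In both models, \emph{pipe $i$ is the pipe that starts in row $i$, and it ends in column $\pi(i)$}. The papers \cite{GH,H1} name pipes by their columns instead.

\subsection{Pipe dreams and compatible sequences}
A \emph{pipe dream} $P\in\PD(\pi)$ is a tiling of $\mathbb Z_{>0}^2$ by bumps and finitely many crosses, with pipes running from the west edge to the north edge, no two crossing twice. Each cross in row $r$ contributes a factor $x_r$ to $\wt(P)$.

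Read the rows from top to bottom, each from east to west, and record a cross $(r,j)$ as $(a,r)$ with $a=r+j-1$. This identifies $\PD(\pi)$ with the set of \emph{compatible sequences} $(a_1,r_1),\dots,(a_\ell,r_\ell)$ \cite{BB}. These are the sequences in which $s_{a_1}\cdots s_{a_\ell}$ is a reduced expression for $\pi$, the $r_i$ weakly increase, $1\le r_i\le a_i$, and $a_i>a_{i+1}$ whenever $r_i=r_{i+1}$.

\subsection{Bumpless pipe dreams}
A \emph{bumpless pipe dream} $D\in\BPD(\pi)$ is a tiling by the six tiles other than the bump, with pipes running from the east to the south, no two crossing twice. The last condition says that at every cross the horizontal pipe is the larger one. Each blank in row $r$ contributes a factor $x_r$ to $\wt(D)$. We fix a large $n$ and keep only the first $n$ rows. \emph{Level $k$} is the line between rows $k$ and $k+1$.

\subsection{Stacks}
A \emph{word} is a sequence $W=(W(1),W(2),\dots)$, indexed by columns, in which pipes $1,\dots,k$ occur once each and all other entries are \emph{holes} $\ho$. A hole counts as larger than every pipe. Let $\ell(W)$ be the number of pairs $i<j$ with $W(i)>W(j)$, and let $s_aW$ be $W$ with columns $a$ and $a+1$ exchanged. There are two kinds of \emph{layer}.
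\begin{itemize}
\item A \emph{row} of index $k$ is one row of bumpless tiles, entered by pipes $1,\dots,k-1$ from the north and by pipe $k$ from the east, all of which leave to the south. It goes from the word on its north edge to the word on its south edge, and these words determine it. Its \emph{weight} is its number of blanks. It is \emph{reduced} if the horizontal pipe is the larger one at every cross.
\item A \emph{switch} $s_a$ goes from a word $T$ to $s_aT$ and has weight $1$. It is \emph{reduced} if $T(a)<T(a+1)$. If both entries are pipes, they \emph{cross} at the switch.
\end{itemize}

\begin{lemma}\label{lem:length}
For a layer from $T$ to $U$, the difference $\ell(U)-\ell(T)$ is at most the weight, with equality exactly when the layer is reduced.
\end{lemma}
\begin{proof}
This is clear for a switch. Take a row of index $k$ with $u$ blanks and $v$ crosses, and cut it off after a large column $N$. Let $h$ tiles have a pipe on their east edge. Counting the tiles that have a pipe on the north or east edge gives $N-u=(k-1)+h-v$. So the sum of the occupied columns grows by $N+1-h=k+u-v$, and the number of inversions between a hole and a pipe grows by $u-v$. The number of inversions between two pipes grows by at most $v$, with equality exactly when the row is reduced.
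\end{proof}

From now on layers are reduced. Two pipes therefore cross at most once in a succession of layers, and they cross exactly when their order changes. In a row no pipe moves east.

\begin{lemma}\label{lem:shape}
Suppose that a switch from $T$ to $s_aT$ is followed by a row from $s_aT$ to $U$.
\begin{enumerate}[(a)]
\item If $U(a+1)\ne\ho$, then $U(a+1)=T(a)$.
\item If $e>a$ and $U$ has holes in the columns $(a,e]$, then so does $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pipe $T(a)$ enters the row in column $a+1$. In (a) it goes straight down. In (b) it turns west. It cannot cross a larger pipe horizontally, so $T(a+1)=\ho$. The tiles in columns $a+2,\dots,e$ then have, in turn, no pipe on their west or south edge, so they are blank.
\end{proof}

A \emph{stack} is a top-to-bottom sequence of layers with matching words. It starts from the word with no pipes and contains rows of indices $1,\dots,n$. Each switch carries a positive integer, its \emph{tag}. If the last word is $\pi^{-1}(1)\cdots\pi^{-1}(n)\,\ho\ho\cdots$, it is a stack for $\pi$.

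A bumpless pipe dream is a stack without switches. We identify a pipe dream with the stack formed by the rows of the identity bumpless pipe dream, followed by the switches $s_{a_\ell},\dots,s_{a_1}$ with tags $r_\ell,\dots,r_1$. The same two pipes meet at a cross and at its switch.

\section{The bijection, row by row}\label{sec:bij}

\begin{defin}[{\cite{H2}, \cite[Section 3]{GH}}]\label{def:nabla}
Let $D\in\BPD(\pi)$ with $\ell(\pi)>0$. Mark the last blank in the first row $r$ that has a blank. Move the mark east to the end of its run of blanks, say to $(x,y)$, and let $g$ be the pipe in $(x,y+1)$.
\begin{enumerate}
\item Suppose that $g$ leaves column $y+1$ at a j-tile $(x',y+1)$. Reroute $g$ to descend from row $x$ to row $x'$ in column $y$. Reroute the pipes that descended in column $y$ between these rows to descend in column $y+1$. Mark the new blank $(x',y+1)$, move the mark east as before, and repeat.
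\item Otherwise the pipe ending in column $y$ crosses $g$ at some $(x',y+1)$ with $x'>x$. Make this cross a bump, reroute as in (1) using the j-turn of the bump, and stop.
\end{enumerate}
The result is $\nabla D\in\BPD(s_y\pi)$, and $\pop(D)=(y,r)$, where $y$ has its last value. Finally,
\[\varphi(D)=\big(\pop(D),\pop(\nabla D),\dots,\pop(\nabla^{\ell(\pi)-1}D)\big).\]
\end{defin}

\begin{lemma}\label{lem:nabla}
Let $W_k$ be the word of $D$ at level $k$. Let $y_r$ be the column of the last blank in row $r$, and put
\[y_k=\min\{b\ge y_{k-1}: W_k(b+1)\neq\ho\}\qquad(r<k\le n).\]
Then $W_k(y_k)>W_k(y_k+1)$ for $k\ge r$. The words of $\nabla D$ are $W_k$ for $k<r$ and $s_{y_k}W_k$ for $k\ge r$, and $\pop(D)=(y_n,r)$.
\end{lemma}
\begin{proof}
Move (1) exchanges columns $y$ and $y+1$ at the levels $x\le k<x'$, and move (2) does so at all levels $k\ge x$. At these levels $W_k(y+1)=g$. Since $(x,y)$ is blank, $W_k(y)$ is a hole or a pipe that has crossed $g$ horizontally, so $W_k(y)>g$. After move (1), the mark starts from a former j-tile and runs over blanks. All these tiles have holes below them. The first tile that stops the mark is vertical or an r-tile, so it has a pipe below it. This gives the recursion.
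\end{proof}

\begin{defin}
A switch $s_a$ followed by a row is \emph{linked} to a row followed by a switch $s_b$ if the two pairs have the same top word, the same bottom word $U$ and the same tag, and
\[a\le b\quad\text{and}\quad U\text{ has holes in the columns }(a,b].\]
\end{defin}

As $U(b+1)$ is a pipe, $b$ is determined by $a$ and $U$ through the recursion of Lemma~\ref{lem:nabla}. By Lemma~\ref{lem:length}, the two rows have the same weight.

Let $S$ be a stack consisting of $D$ followed by any number of switches. For $r\le k\le n$, let $S^k$ consist of the first $k$ rows of $\nabla D$, the switch $s_{y_k}$ with tag $r$, and the layers of $S$ below level $k$. Put $\nabla S=S^n$. Since
\[W_r=1\,2\cdots(r-1)\,\ho\cdots\ho\,r\qquad\text{with $r$ in column $y_r+1$},\]
the stack $S^r$ arises from $S$ by \emph{splitting} row $r$ into a row with one blank fewer and a switch. Lemma~\ref{lem:nabla} now reads as follows.
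\begin{equation}\label{eq:factor}
\parbox{0.85\textwidth}{\emph{To compute $\nabla S$, split the first row that has a blank. Then move the new switch below each later row in turn, by passing to the linked pair.}}
\end{equation}
Applying this $\ell(\pi)$ times to the stack $D$ gives the stack $\varphi(D)$.

\begin{ex}\label{ex:nabla}
Let $D\in\BPD(1423)$ have the words $\ho\ho1$, $1\ho\ho2$, $13\ho2$, $1342$, with trailing holes omitted. Then $(y_k)=(2,3,3,3)$, and $\nabla D$ has the words $\ho1$, $1\ho2$, $132$, $1324$. For $\nabla D$ the sequence is $(1,2,2,2)$. Thus $\varphi(D)=((3,1),(2,1))$.
\end{ex}

\begin{theorem}[\cite{GH}]
The map $\varphi$ is a weight-preserving bijection from $\BPD(\pi)$ to $\PD(\pi)$.
\end{theorem}
\begin{proof}
Each $\nabla$ lowers the length by one, and it lowers the weight of row $r$ only. Also $y_n\ge y_r\ge r$. Suppose that the next application has the same $r$, with columns $y'_k$. Then $y'_r<y_r$. Inductively $y'_k<y_k$, because $s_{y_k}W_k$ has a pipe in column $y_k>y'_{k-1}$. So $\varphi(D)$ is a compatible sequence of weight $\wt(D)$.

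By Lemma~\ref{lem:shape}, $y_{k-1}$ is the last column $\le y_k$ in which $\nabla D$ has a pipe at level $k-1$. Hence $\nabla D$ and $\pop(D)$ determine $D$, and $\varphi$ is injective. It is onto by Theorem~\ref{thm:formulas}.
\end{proof}

\section{Compatibility with Monk's rule}\label{sec:monk}

Fix $\pi\in S_\infty$ and $p\ge1$, and take $n>p$ with $\pi\in S_{n-1}$. Monk's rule states that
\[x_p\Sch_\pi+\sum_{s<p,\ \pi\lessdot\pi t_{s,p}}\Sch_{\pi t_{s,p}}=\sum_{l>p,\ \pi\lessdot\pi t_{p,l}}\Sch_{\pi t_{p,l}}.\]
In each model it is proved by a map $\ins p$ on the diagrams of $\pi$ and maps $m_{s,p}$ on the diagrams of $\pi t_{s,p}$. The algorithms below terminate, and together they map bijectively to the diagrams counted on the right.

\subsection{Monk's rule on pipe dreams}
\begin{defin}[\cite{BB,BHY,GH}]\label{def:pd}
To \emph{advance} a cross, make it a bump and make the next bump to its east a cross. The map $\ins p$ begins by making the first bump of row $p$ a cross. The map $m_{s,p}$ begins by advancing the cross of pipes $s$ and $p$. As long as the two pipes at the newest cross also cross elsewhere, advance that other cross.
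\end{defin}

\subsection{Monk's rule on bumpless pipe dreams}
\begin{defin}[\cite{H1,GH}]\label{def:bpd}
Given an r-turn at $(i,j)$, take $i'>i$ and $j'>j$ minimal such that $(i',j)$ and $(i,j')$ are not crosses. The \emph{min-droop} reroutes the pipe from $(i,j')$ to $(i',j)$ by way of $(i',j')$.

The map $\ins p$ begins at the r-tile of pipe $p$ in row $p$. The map $m_{s,p}$ makes the cross of pipes $s$ and $p$ a bump, and begins at its r-turn. Perform a min-droop.
\begin{enumerate}
\item If $(i',j')$ was blank, repeat from the r-tile of $p$ in row $i'$.
\item Otherwise $(i',j')$ is now a bump of $p$ with a pipe $q$. Make it a cross. If $p$ and $q$ already had a cross, make that one a bump and repeat from its r-turn. If they had none, stop.
\end{enumerate}
\end{defin}

\subsection{Monk's rule on stacks}
Let $W^q$ be the word $W$ with pipe $p$ and the entry $q$ exchanged. For $q=\ho$ we use the first hole east of $p$. A \emph{seam} with \emph{partner} $q$ is a pair of words, $W^q$ above $W$, such that $\ell(W^q)=\ell(W)+1$. For $q=\ho$, this says that all entries between $p$ and the hole are smaller than $p$. Exchanging $p$ with any later hole raises the length by at least two.

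We allow one seam to sit between the layers of a stack. It \emph{descends} if $q>p$ and \emph{ascends} if $q<p$.

\begin{defin}\label{def:step}
A \emph{step} acts on the seam and the next layer in its direction. Let $X$ be the word above these two, let $Y$ be the word below them, and let $c$ be the column of $p$ in $X$. The new partner $q'$ is given by the following rule.
\begin{enumerate}
\item[(M1)] At a switch $s_a$, we have $q'=q$ unless $X=Y$. If $X=Y$, then $q'=X(c+1)$ and the switch is \emph{pushed}: it becomes $s_{a+1}$.
\item[(M2)] At a row, if $q$ is a pipe, then $q'=q$ unless $p$ and $q$ cross in this row. If they do, then $q'=\ho$.
\item[(M3)] At a row, if $q=\ho$, then $q'=Y(c)$.
\end{enumerate}
If $q'>p$, the layer now goes from $X$ to $Y^{q'}$, with the seam below it. If $q'<p$, it goes from $X^{q'}$ to $Y$, with the seam above it. Tags do not change.

To start $m_{s,p}$, put a seam with partner $s$ under a stack for $\pi t_{s,p}$. To start $\ins p$, replace the row of index $p$, from $T$ to $U$ say, by the row from $T$ to $U^\ho$ and a seam with lower word $U$. Take steps until a descending seam is under the last layer, and then discard its lower word.
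\end{defin}

A push occurs exactly when the switch exchanges the same two entries as the seam, and then $c=a+1$. An ascending seam always has the crossing of $p$ and $q$ above it, so the seam never gets above row $p$.

\begin{lemma}\label{lem:agree}
Steps are well defined and preserve the weight of each layer. On bumpless pipe dreams, Definition~\ref{def:step} gives the maps of Definition~\ref{def:bpd}. On pipe dreams it gives the map $m_{s,p}$ of Definition~\ref{def:pd}. The map $\ins p$ of Definition~\ref{def:pd} is obtained by inserting a switch $s_p$ with tag $p$ between the tags $>p$ and the tags $\le p$, putting below it the seam that undoes it, and taking steps.
\end{lemma}
\begin{proof}
Before a step, $\ell(Y)-\ell(X)$ is one less than the weight of the layer. It therefore suffices to produce a layer of the same weight with the prescribed ends, and to see that the new seam has its longer word on top. Lemma~\ref{lem:length} then forces the layer to be reduced and the two lengths in the seam to differ by one.

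This is immediate for a push. If the layer does not change the order of $p$ and $q$ in (M1) or (M2), we only exchange their names.

For the other cases we \emph{pull} an r-turn of $p$: we move it east, past the crosses next to it, to the first tile that is not a cross. This moves $p$ to the next hole of the word below. It creates one blank if the turn was an r-tile, and none if it was part of a bump. The start of $\ins p$ is a pull. If $p$ and $q$ cross in (M2), make their cross a bump. This gives a picture from $X$ to $Y$ in which $p$ has the r-turn of the bump, and we pull that turn.

In (M3), the old row has $p$ on its north edge in a column $e<c$, a hole in column $c$, and smaller pipes in between. Suppose that $p$ is crossed in column $e$. The crossing pipe is larger than $p$, so it runs horizontally through all of the columns $e,\dots,c$. Then $Y(c)=\ho$, and we \emph{shift} $p$ to column $c$.

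If $p$ is not crossed there, the tiles between $e$ and $c$ are vertical, and tile $c$ is a blank or an r-tile. We \emph{land} $p$ by letting it enter in column $c$ and run west to column $e$. If this covers a blank, we regain the blank by pulling the r-tile of $p$. If it makes a bump with $q'=Y(c)$, we turn the bump into a cross. This gives a row from $X$ to $Y^{q'}$, which for $q'<p$ we rename as a row from $X^{q'}$ to $Y$. Since $p$ was west of $q'$ on both sides of the bump, the new seam has its longer word on top.

A min-droop is a pull in its top row, a shift in each intermediate row, and a landing in its bottom row. A seam whose partner is a pipe $q$ travels to the old crossing of $p$ and $q$, renaming the two pipes on its way, and leaves the stack if there is no such crossing. So on rows the steps perform Definition~\ref{def:bpd}.

In a pipe dream the seam travels in the same way. It never enters the rows, which have no crossings. A push moves a cross one tile east. If that tile holds a cross already, this cross is the next switch, and it is pushed at the next step. Thus a run of pushes advances the first cross. Finally, the inserted switch $s_p$ is a cross placed at $(p,1)$, and the same reasoning applies to it.
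\end{proof}

\begin{ex}
Let $D\in\BPD(312)$ have the words $\ho\ho1$, $2\ho1$, $231$, $2314$, and apply $m_{1,2}$. The seam ascends to row $2$, where its partner becomes $\ho$. It keeps this partner in row $3$ and gets the partner $4$ in row $4$. The result is the diagram of Example~\ref{ex:nabla}. Correspondingly, $\varphi(D)=((2,1),(1,1))$ becomes $((3,1),(2,1))$ after two pushes.
\end{ex}

\begin{lemma}\label{lem:neighbor}
Let a row go from $T$ to $U$, with $T(e)=p$. If a seam descends into it with partner $T(e+1)$, its new partner is $U(e+1)$.
\end{lemma}
\begin{proof}
For $T(e+1)=\ho$ this is (M3). Otherwise the pipe $T(e+1)$ either goes straight down, or turns west and crosses $p$, leaving a hole below. Apply (M2).
\end{proof}

\subsection{The main theorem and its proof}

\begin{theorem}[Gao--Huang \cite{GH}]\label{thm:main}
Let $\pi\in S_\infty$ and $p\ge1$.
\begin{enumerate}
\item If $s<p$, $\pi\lessdot\pi t_{s,p}$ and $D\in\BPD(\pi t_{s,p})$, then $\varphi(m_{s,p}(D))=m_{s,p}(\varphi(D))$.
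\item If $D\in\BPD(\pi)$, then $\varphi(\ins p D)=\ins p\varphi(D)$.
\end{enumerate}
\end{theorem}

We deduce this from the following lemma, which is proved in Section~\ref{sub:exchange}.

\begin{lemma}\label{lem:exchange}
Suppose that two stacks differ only by linked pairs at row $k$. Then so do their images under $m_{s,p}$, or under $\ins p$, as in Definition~\ref{def:step}. If one of the two runs terminates, so does the other.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a bumpless pipe dream followed by switches, and let $r$ be its first row with a blank. Let $\mu$ be $m_{s,p}$, or $\ins p$ with $p\ge r$, acting on stacks. We claim that
\begin{equation}\label{eq:commute}
\mu(\nabla S)=\nabla(\mu S).
\end{equation}
The pipes at level $r$ are in increasing order, so an ascending seam never reaches that level. Hence $\mu$ does not touch row $r$, split or not, except when $\mu=\ins r$. In that case, the start moves pipe $r$ of $S$ from column $y_r+1$ to $y_r+2$. In $S^r$ it moves pipe $r$ from $y_r$ to $y_r+1$, the switch is pushed, and the same seam results. So in all cases $\mu S^r$ is $\mu S$ with row $r$ split.

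By Lemma~\ref{lem:exchange}, $\mu S^{k-1}$ and $\mu S^k$ differ by linked pairs at row $k$, for $r<k\le n$. Now \eqref{eq:factor} gives \eqref{eq:commute}. Repeating \eqref{eq:commute} until no blanks remain, and using Lemma~\ref{lem:agree}, proves (1).

For (2), let $D$ have $j$ blanks in its first $p$ rows. By \eqref{eq:commute}, the stacks $\nabla^j(\ins pD)$ and $\ins p(\nabla^jD)$ are equal. The stack $\nabla^jD$ is a bumpless pipe dream $E$ with no blanks in its first $p$ rows, followed by a sequence $w$ of switches with tags $\le p$. The words $W_k$ of $E$ begin with $1,2,\dots,p$ for $k\ge p$. By Lemma~\ref{lem:neighbor}, the seam therefore passes each level $k\ge p$ as $s_pW_k$ above $W_k$. It turns $E$ into the diagram $E^+$ with the words $s_pW_k$ at these levels. By Lemma~\ref{lem:nabla}, $\pop(E^+)=(p,p)$ and $\nabla E^+=E$.

The seam next turns $w$ into a sequence $w^+$. It never ascends to level $n$ again, because $p$ is east of all smaller pipes in $s_pW_n$. So $\varphi(\ins pD)$ is the stack $\varphi(E)$, followed by $s_p$ with tag $p$, followed by $w^+$.

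On the other side, $\varphi(D)$ is $\varphi(E)$ followed by $w$. By Lemma~\ref{lem:agree}, $\ins p$ inserts $s_p$ between them and sends the same seam into $w$. The result is the same stack.
\end{proof}

\subsection{Exchanging a switch and a row}\label{sub:exchange}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $A$ be the pair with the switch $s_a$ on top, and $B$ the pair with the switch $s_b$ at the bottom. Outside these pairs the two runs coincide, so it suffices to follow one visit of the seam. A visit begins when the seam arrives with some partner $q$, or when $k=p$ and $\ins p$ starts in this row.

Let $T$ and $U$ be the top and bottom words of the pairs before the visit. Let $X$ be the word above both the pair and the seam, and $Y$ the word below both. The words $X$ and $Y$ stay fixed during the visit, and $Y$ has the same holes as $U$. Let $c$ and $d$ be the columns of $p$ in $X$ and $Y$, with $c=\infty$ if $k=p$.

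We must show that the seam leaves $A$ and $B$ with the same partner $q^*$, and that the final switches $s_{a^*}$ and $s_{b^*}$ satisfy
\begin{equation}\label{eq:goal}
a^*\le b^*\quad\text{and}\quad\text{the new bottom word has holes in }(a^*,b^*].
\end{equation}
The new bottom word is $Y^\ho$ if $q^*=\ho$, and otherwise it has the same holes as $Y$.

We first see how a visit ends after a push. At the moment of a push, the row goes from $X$ to $Y$.

\smallskip
\noindent\textbf{(A)} \emph{After a push in $A$, we have $a^*=a+1=c$ and $q^*=Y(c+1)$.}

The partner becomes $z=X(c+1)$. If $z<p$, the seam leaves upward. The pipe $z$ cannot cross $p$ horizontally, so it goes straight down and $z=Y(c+1)$. If $z>p$, the row changes the partner to $Y(c+1)$ by Lemma~\ref{lem:neighbor}. The seam then leaves downward, unless $z=\ho$ and $Y(c+1)<p$. In that case it passes up through the switch, which exchanges $p$ with a hole, and leaves.

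\smallskip
\noindent\textbf{(B)} \emph{After a push in $B$, we have $b^*=b+1=d$. Moreover $q^*=Y(c+1)$ if $c=d$, and $q^*=\ho$ if $c>d$.}

The partner becomes $z=Y(d+1)$. If $c=d$, then $p$ goes straight down and crosses no smaller pipe in the row, so the seam leaves with partner $z$. If $c>d$, then $p$ enters column $d$ from the east. So either $z=\ho$ and the seam leaves, or $p$ crosses $z$ in column $d+1$. In the latter case $z<p$, and the seam ascends to the row and gets the partner $\ho$. It then passes down through the switch, which exchanges two pipes.

\smallskip
Now we distinguish four cases.

\smallskip
\noindent\textbf{Case 1:} \emph{$q$ is a pipe that does not cross $p$ in $A$.} This depends only on $T$ and $U$, so it holds in $B$ too. The seam passes through both pairs, and only names change.

\smallskip
\noindent\textbf{Case 2:} \emph{$a=b$, and the switch of $A$ exchanges the same two entries as the seam.} (By Lemma~\ref{lem:shape}(b), this covers every pipe $q$ that crosses $p$ at that switch.) There is a push in $A$, and $c=d=a+1$ by Lemma~\ref{lem:shape}(a). By (A) and (B), it suffices to find a push in $B$.

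If the seam comes from above, $T$ has $p,q$ in columns $a,a+1$. By Lemma~\ref{lem:neighbor}, the row of $B$ changes the partner to the east neighbor of $p$ in $s_aU$, and the switch is pushed.

If the seam comes from below, $T$ has $q,p$ in these columns. So $U(a+1)=q$, and $U(a)$ is $p$ or $\ho$. If it is $p$, the switch of $B$ is pushed at once. If it is $\ho$, then $p$ and $q$ cross in the row of $B$, and the seam comes back with partner $\ho$ and pushes the switch.

\smallskip
\noindent\textbf{Case 3:} \emph{$q=\ho$, $a<b$ and $c=a+1$.} Let $h=T(a)$. If $h=p$, the switch of $A$ is pushed at once. Otherwise $h$ lies between $p$ and the hole, so $h<p$. The seam passes the switch, and $p$ is in column $a$ of $s_aX$. In the row, $h$ turns west from column $a+1$. It must turn south in column $a$, since otherwise it would cross every pipe up to and including $p$. So (M3) gives the partner $Y(a)=h$, and the seam ascends and pushes the switch. In both situations (A) gives $a^*=a+1$ and $q^*=Y(a+2)$.

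In $B$, rule (M3) gives the partner $(s_bY)(a+1)$. This equals $Y(a+2)$, both being holes if $b>a+1$. Since $d\le a<b$, the switch does not move $p$ and is not pushed, so $b^*=b$. The first hole of $Y$ east of $p$ is in a column $\le a+1$, so \eqref{eq:goal} holds.

\smallskip
\noindent\textbf{Case 4:} \emph{all other visits.} Suppose first that $q=\ho$. The seam passes the switch of $A$, and the rows of $A$ and $B$ give the partners $Y(s_a(c))$ and $Y(s_b(c))$. We claim that these are the same entry $z$. This is clear if $a=b$. If $a<b$, then $c\ne a+1$. Also $T$ has pipes in columns $a$ and $c-1$, and it has holes in column $c$ and, by Lemma~\ref{lem:shape}(b), in $(a,b]$. Thus $c\notin[a,b+1]$, which proves the claim.

Suppose that $z$ is a pipe. A push in $A$ would need $c=a+1$, and a push in $B$ would need $c=b+1$. Either forces $a=b$ and $c=a+1$. But then both switches move the pipe $T(a)=Y(a+1)$, which is neither $p$ (that is Case 2) nor $z=Y(a)$. So there is no push, $q^*=z$, and \eqref{eq:goal} holds.

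Three possibilities remain: $z=\ho$, or $q$ is a pipe that crosses $p$ in the row of $A$, or the visit is the start of $\ins p$. In each of them the seam leaves $A$ with partner $\ho$ and $a^*=a$, so that $A$ ends as $s_a$ followed by a row from $s_aX$ to $Y^\ho$. In $B$, the seam either pushes the switch or leaves through it with partner $\ho$.

If there is a push in $B$, then $d=b+1$, so $Y^\ho$ has holes in $(a,d]$. By Lemma~\ref{lem:shape}(b), so does $X$. Hence $c>d$, and (B) gives $q^*=\ho$ and $b^*=d$. So \eqref{eq:goal} holds.

If there is no push, then $b^*=b$, and \eqref{eq:goal} can fail only if $a<b$ and $Y^\ho(a+1)=p$. Then $X(a)=p$ by Lemma~\ref{lem:shape}(a). So $p$ would move east in the final row of $B$, which goes from $X$ to $s_b(Y^\ho)$. This is impossible.
\end{proof}

\end{document}
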